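\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nm}{\mathbf N}
\newcommand{\mat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
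\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Additive twists of Hilbert modular $L$-series modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the reduction modulo $p$ of central values of additive twists of
weight two Hilbert newforms over a real quadratic field. We show that these
values generate the canonical period lattice whenever the residual
representation is irreducible, with no condition on $p$, on the level, or on
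the behaviour of the form at $p$. This follows from a degree two analogue of
Manin's theorem that modular symbols generate the homology of modular curves,
which we prove over every number field of unit rank one. The main tool is a
reciprocity law for modular symbols whose denominator is one plus a unit. As
applications, we obtain infinitely many Mazur--Tate elements with vanishing
$\mu$-invariant, and we show that the additive twists modulo $p$ determine the
residual representation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Central values}

For a classical newform of weight $2$, the central values of the additive
twists $\sum_n a(n)e^{2\pi iny}n^{-s}$, $y\in\Q$, are integrals along geodesics
joining two cusps. These geodesics generate the integral homology of the
modular curve \cite{Manin72}, and so the additive twists control the period
lattice of the form at each prime. This fact underlies the theorems of Stevens
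\cite{Stevens} and Ash--Stevens \cite{AshStevens} on the non-vanishing modulo
$p$ of twisted $L$-values, their extension to imaginary quadratic fields by
Namikawa \cite{Namikawa} and Kwon \cite{Kwon}, and the recent results of He--Yan
\cite{HeYan} for prime power denominators. All of these works take place in
homological degree one.

Now let $F$ be a real quadratic field with different $\fd$. Let $f$ be a
cuspidal Hilbert newform over $F$ of weight $(2,2)$, of any level $\fn$ and
nebentypus. We write $L(f,s)=\sum_\fm a(\fm)\Nm\fm^{-s}$, with centre $s=1$. Fix
a character $\nu$ of $\{\pm1\}^2$, viewed as a character of $F^\times$ through
the signs. For a fractional ideal $\ft$ and $y\in F$, let $\cU(\ft,y)$ be the
group of totally positive units $u$ with $(u-1)y\in\ft$. The additive twist
\begin{equation}\label{eq:twist}
 L^\nu(f,\ft,y,s):=\sum_{\xi\in((\ft\fd)^{-1}\smallsetminus\{0\})/\cU(\ft,y)}
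 \nu(\xi)\,\frac{a(\xi\ft\fd)\,e^{2\pi i\Tr(\xi y)}}{\Nm(\xi\ft\fd)^s}
\end{equation}
extends to an entire function of $s$. The \emph{denominator} of $(\ft,y)$ is the
ideal $\{\alpha\in O_F:\alpha y\in\ft\}$.

Let $p$ be a prime and fix an isomorphism $\CC\simeq\overline\Q_p$. Let $\cO$ be
the ring of integers of a finite extension of $\Q_p$ containing the Hecke
eigenvalues of $f$, let $\fp$ be its maximal ideal, and let
$\bar\rho_f:\Gal(\overline F/F)\to\GL_2(\overline{\mathbb F}_p)$ be the
semisimple residual representation. The integral cohomology of the Hilbert
modular surface defines a canonical period $\Omega^\nu_f$ up to $\cO^\times$
(see Section~\ref{sec:applications}). The normalized central values
\[
 [\ft,y]^\nu_f:=L^\nu(f,\ft,y,1)/\Omega_f^\nu
\]
lie in $\cO$, and the problem we consider is whether they generate the unit
ideal.

These numbers are periods of $f$ over two-dimensional cylinders, which were
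studied by Manin \cite{Manin76} and Oda \cite{Oda} and are used to construct
$p$-adic $L$-functions \cite{Dimitrov}. Non-vanishing in characteristic zero,
for instance Rohrlich's theorem \cite{Rohrlich}, gives a positive answer for $p$
outside a finite set depending on $f$. We know of no earlier result for a
prescribed prime $p$. The difficulty is that a $2$-cycle, unlike a loop, has no
evident decomposition into modular symbols. We settle the problem at all
residually irreducible primes.

\begin{thm}[Additive twists modulo $p$]\label{thm:twists}
Let $p$ be any prime for which $\bar\rho_f$ is irreducible. For every $\nu$ and
every non-zero ideal $\fa\subset O_F$, there is a pair $(\ft,y)$ with
denominator prime to $\fa$ such that $[\ft,y]_f^\nu\in\cO^\times$.
\end{thm}

The prime $p$ may be $2$, it may ramify in $F$ or divide $\fn$, and $f$ need not
be ordinary.

\subsection{Statement of results: generation of homology in general}

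Theorem~\ref{thm:twists} is a consequence of a topological statement. Let $F$ be
any number field of unit rank one, that is, a real quadratic, complex cubic or
totally imaginary quartic field. Let $Y_K$ be the locally symmetric space for
$\GL_2$ over $F$ of level $K$, with Borel--Serre compactification
$\overline Y_K$. Two cusps span a flat plane in the symmetric space, and its
quotient by a unit is a \emph{cylinder} in
$H_2(\overline Y_K,\partial\overline Y_K)$. In Section~\ref{sec:background} we
define cylinders \emph{prime to} an ideal $\fa$ (they correspond to denominators
prime to $\fa$) and \emph{non-Eisenstein} systems of Hecke eigenvalues. A system
attached to an irreducible Galois representation is non-Eisenstein.

\begin{thm}[Generation by cylinders]\label{thm:main}
Let $F$ have unit rank one, let $p$ be any prime, and let $\theta$ be a
non-Eisenstein system of Hecke eigenvalues in $\overline{\mathbb F}_p$. For
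every level $K$ and every non-zero ideal $\fa$, the span of the cylinders prime
to $\fa$ in $H_2(\overline Y_K,\partial\overline Y_K;\overline{\mathbb F}_p)$
contains the generalized $\theta$-eigenspace.
\end{thm}

We do not assume that $\theta$ lifts to characteristic zero, so the theorem
applies to torsion classes as well.

\subsection{Arithmetic applications}

We return to a real quadratic field.

\subsubsection{Mazur--Tate elements}

For a non-zero ideal $\fc\subset O_F$ with narrow ray class group $\Cl^+(\fc)$,
put
\[
 \Theta^\nu_\fc(f):=\sum_{[\fb]\in\Cl^+(\fc)}[\fc\fb^{-1},1]_f^\nu\cdot[\fb]
 \ \in\cO[\Cl^+(\fc)],
\]
where the representatives $\fb$ are integral and prime to $\fc$. This is the
Mazur--Tate element, whose values at primitive characters of sign $\nu$ give the
central values of the multiplicative twists of $f$.

\begin{cor}\label{cor:MT}
If $\bar\rho_f$ is irreducible, then for every non-zero ideal $\fa$ there is an
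ideal $\fc\neq O_F$ prime to $\fa$ with
$\Theta^\nu_\fc(f)\not\equiv0\pmod\fp$. In particular this holds for infinitely
many pairwise coprime $\fc$.
\end{cor}

\begin{rem}
We do not prove that a single multiplicative twist is a $p$-adic unit, as is
known over $\Q$ \cite{AshStevens}. Fourier inversion on $\Cl^+(\fc)$ requires
the order of this group to be prime to $p$. Our denominators involve numbers
$1+\eta^\kappa$ with $\eta$ a unit, and we cannot control their prime factors.
Fields of higher unit rank are also not covered by our argument.
\end{rem}

\subsubsection{Determination by central values}

Luo and Ramakrishnan \cite{LR} showed that a classical newform is determined by
its twisted central values. We obtain the following analogue modulo $p$.

\begin{cor}\label{cor:determination}
Let $f,g$ be cuspidal newforms of weight $(2,2)$ over $F$, with $\bar\rho_f$
irreducible. Suppose that for some $\nu$, some $\alpha\in\cO$ and some non-zero
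ideal $\fa$, we have $[\ft,y]_f^\nu\equiv\alpha[\ft,y]_g^\nu\pmod\fp$ for all
$(\ft,y)$ with denominator prime to $\fa$. Then $\bar\rho_f\simeq\bar\rho_g$.
\end{cor}

\subsection{Context and overview}

We prove the dual form of Theorem~\ref{thm:main}: a class $c\in H^2_c(Y_K)$
which vanishes on the cylinders has no non-Eisenstein component. We choose an
auxiliary prime $\fl$ of degree one and study the Hecke translates of $c$ far
out in the Bruhat--Tits tree at $\fl$.

Using a unit, we attach to each pair of cusps a canonical symbol, defined on
differences of nearby translates. These symbols do not satisfy the three-term
relation, and the failure on the ideal triangle $(\infty,0,1)$ is a function $h$
which we call the defect. To study such a failure in place of the symbols
themselves is the idea behind Zagier's quantum modular forms \cite{Zagier}. For
additive twists of Maa{\ss} forms, Drappeau and Nordentoft \cite{DN} prove that
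the corresponding function is H\"older continuous and, in a special case,
express it as an integral over an ideal triangle. Here the relevant variable is
$\fl$-adic.

In Section~\ref{sec:reciprocity} we add to the triangle a fourth cusp
$1/(1-\eps)$, with $\eps$ a unit. The faces of the resulting tetrahedron are
identified in pairs by matrices in $\GL_2(O_F)$, and this gives a reciprocity
law between $h$ and the periods of $c$. We take $\eps$ to be $-1$ times a unit
of $\ell$-power order modulo the level, where $\ell=\Nm\fl$. All orbits which
occur then have length dividing $2\ell^a$, and Fourier analysis at $\fl$
separates their terms. If the periods vanish, it follows that $h$ vanishes over
a fixed $\fl$-adic disc.

In Section~\ref{sec:generation} we compute $c$ from finitely many triangles, all
placed in the same position with respect to this disc. We deduce that $c$
becomes $\SL_2(F_\fl)$-invariant in the congruence tower, which is incompatible
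with a non-Eisenstein component, as in the usual proofs of Ihara's lemma.
Section~\ref{sec:applications} contains the proofs of Theorem~\ref{thm:twists}
and the corollaries.

\subsection{Notation}

In Sections~\ref{sec:background}--\ref{sec:generation}, $F$ is a number field of
unit rank one, $O=O_F$, $\A$ is the ring of finite adeles of $F$, and
$k=\overline{\mathbb F}_p$. We put $G=\PGL_2(F)$. A level is a compact open
subgroup $K=\prod_\fq K_\fq$ of $\GL_2(\widehat O)$. A congruence subgroup of
$\GL_2(F)$ is the group of elements of totally positive determinant lying in a
given compact open subgroup of $\GL_2(\A)$; we use the same name for its image
in $G$. Cohomology has coefficients in $k$ unless otherwise indicated.

\section{Background}\label{sec:background}

\subsection{Cohomology and cylinders}

Let $\XX$ be the product of the two hyperbolic spaces, of dimension $2$ or $3$,
attached to the infinite places of $F$. Let $\Sigma=\{\pm1\}^{r_1}$, where $r_1$
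is the number of real places, with $\GL_2(F)$ acting through the signs of the
determinant. Put
\[
 \cL_K:=F^\times\backslash\bigl(\Sigma\times\GL_2(\A)/K\bigr),\qquad
 Y_K:=G\backslash(\XX\times\cL_K).
\]
We regard $Y_K$ as an orbifold, so that its cohomology is $G$-equivariant
cohomology. This is the usual cohomology when $K$ is neat, or when the orders of
the stabilizers are invertible in the coefficient ring.

The Borel--Serre bordification $\overline\XX$ is contractible, and its boundary
has contractible components indexed by $\PP^1(F)$ \cite{BorelSerre}. For a
coefficient ring $R$, let $V=R[\cL_K]$ and define $\St$ by
\begin{equation}\label{eq:St}
 0\to\St\to R[\PP^1(F)]\to R\to0 .
\end{equation}
We write $\{x,y\}=(y)-(x)\in\St$. The homology of
$(\overline\XX,\partial\overline\XX)$ is $\St$, placed in degree one. Hence
\[
 H^i(Y_K,R)=\Ext^i_{R[G]}(V,R),\qquad
 H^i_c(Y_K,R)=\Ext^{i-1}_{R[G]}(\St\otimes V,R),
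\]
and the natural map $H^i_c\to H^i$, written $c\mapsto\bar c$, is the connecting
map of \eqref{eq:St}. A class $c\in H^i(Y_K,R)$ has a component
$c_\omega\in H^i(G_\omega,R)$ at each $\omega\in\cL_K$, where $G_\omega$ is the
stabilizer.

Let $x\ne y$ be cusps, let $\omega\in\cL_K$, and let $\tau\in G$ be an element
of infinite order fixing $x$, $y$ and $\omega$. The product of the geodesics
from $x$ to $y$ is a plane in $\XX$, whose closure in $\overline\XX$ is a strip
translated by $\tau$. The quotient by $\tau$ is the \emph{cylinder}
\[
 Z(x,y,\tau,\omega)\in H_2(\overline Y_K,\partial\overline Y_K;\Z).
\]
It depends only on the $G$-orbit of $(x,y,\tau,\omega)$. Pulling back cohomology
to the cylinder amounts to restricting along the $\langle\tau\rangle$-map
$R\to\St\otimes V$, $1\mapsto\{x,y\}\otimes\omega$. Thus, if
$c\in H^2_c(Y_K,R)$ is the class of an extension
\begin{equation}\label{eq:E}
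 0\to R\to E\to\St\otimes V\to0,
\end{equation}
then for a suitable orientation of the cylinder
\begin{equation}\label{eq:period}
 \langle c,Z(x,y,\tau,\omega)\rangle=(\tau-1)L
 \qquad\text{for any lift $L\in E$ of $\{x,y\}\otimes\omega$.}
\end{equation}

We say that the cylinder is \emph{prime to $\fa$} if $x=\infty$ and $\omega$ has
a representative $(\sigma,\mat tb01)$ with $y\in b_\fq+t_\fq O_\fq$ for all
primes $\fq\mid\fa$.

\subsection{Non-Eisenstein systems}

The group $\GL_2(\A)$ acts by right translation on
$\cH^i:=\varinjlim_KH^i(Y_K)$. When $K_\fq=\GL_2(O_\fq)$, let $T_\fq$ and
$S_\fq$ be the Hecke operators attached to $\diag(\varpi_\fq,1)$ and
$\diag(\varpi_\fq,\varpi_\fq)$, and put
\[
 R_\fq:=T_\fq^2-(1+\Nm\fq)^2S_\fq .
\]
On homology we use the transposed action. A system of eigenvalues $\theta$
assigns values in $k$ to $T_\fq$ and $S_\fq$ for almost all $\fq$. A subscript
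$\theta$ denotes the generalized eigenspace, or the projection to it, for the
operators outside a finite set of primes. This set must contain the primes where
$\theta$ is undefined or the level is not maximal, and is otherwise arbitrary.
We call $\theta$ \emph{non-Eisenstein} if the following hold.
\begin{itemize}
\item[$(N_1)$] $H^*(\partial\overline Y_K)_\theta=0$ for every level $K$ and
every choice of the finite set.
\item[$(N_2)$] $\theta(R_\fl)\neq0$ for infinitely many primes $\fl$ of degree
one.
\end{itemize}
By $(N_1)$, the map $H_c^i(Y_K)_\theta\to H^i(Y_K)_\theta$ is an isomorphism. In
particular $H^0(Y_K)_\theta=0$.

\begin{lemma}\label{lem:galois}
Let $\bar\rho:\Gal(\overline F/F)\to\GL_2(k)$ be continuous and irreducible.
Suppose that $\bar\rho(\mathrm{Frob}_\fq)$ has characteristic polynomial
$X^2-\theta(T_\fq)X+\Nm\fq\,\theta(S_\fq)$ for almost all $\fq$. Then $\theta$
is non-Eisenstein.
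\end{lemma}

\begin{proof}
A system of eigenvalues occurring in $H^*(\partial\overline Y_K)$ is attached to
a sum of two Galois characters; see \cite[Section~4]{NT}, and
\cite[Section~2]{CT} for Hilbert modular varieties. This gives $(N_1)$.

Suppose that $(N_2)$ fails, and let $\chi$ be the cyclotomic character modulo
$p$. The primes of degree one have density one, so Chebotarev's theorem gives
$\chi\cdot(\operatorname{tr}\bar\rho)^2=(1+\chi)^2\det\bar\rho$. Each element of
$\bar\rho(\ker\chi)$ therefore has a double eigenvalue, and the projective image
of $\ker\chi$ is a $p$-group. If this group is non-trivial, its unique fixed
line is stable under $\bar\rho$. If it is trivial, then $\bar\rho$ has cyclic
projective image. In both cases $\bar\rho$ is reducible.
\end{proof}

\begin{lemma}\label{lem:injective}
Suppose that $H^q(Y_{K'})_\theta=0$ for all $q<i$, all levels $K'$ and all
choices of the finite set. If $c\in H^i(Y_K)$ has image zero in $\cH^i$, then
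$c_\theta=0$.
\end{lemma}

\begin{proof}
The kernel of $H^i(Y_K)\to\cH^i$ is stable under the Hecke operators, so it
contains $c_\theta$. Choose a normal level $K'\subset K$ at which $c_\theta$
vanishes. The finite group $\Delta=K/K'(K\cap F^\times)$ acts freely on
$\cL_{K'}$ with quotient $\cL_K$. The spectral sequence
$H^r(\Delta,H^q(Y_{K'}))\Rightarrow H^{r+q}(Y_K)$ commutes with the Hecke
operators at the primes where $K'$ is maximal. By hypothesis, pullback to
$Y_{K'}$ is therefore injective on the $\theta$-part in degree $i$.
\end{proof}

\subsection{The auxiliary prime}\label{sec:aux}

Let $\fl$ be a prime with $F_\fl=\Q_\ell$, $\ell\nmid2p$ and
$K_\fl=\GL_2(\Z_\ell)$. A superscript $\fl$ means that the component at $\fl$ is
omitted. Put
\[
 W:=\Sigma\times\GL_2(\A^\fl)/K^\fl,\qquad \PP_n:=\PP^1(\Z/\ell^n),\qquad
 G_\fl:=\GL_2(F)\cap\GL_2(\Z_\ell).
\]
A point $b\in\PP_n$ is a line in $(\Z/\ell^n)^2$. Its preimage in $\Z_\ell^2$ is
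a lattice, hence an element of $\GL_2(\Q_\ell)/K_\fl$. We identify
$b\in\Z/\ell^n$ with $(b:1)$, in which case this element is represented by
$\mat{\ell^n}b01$. We obtain a $G_\fl$-equivariant map
\[
 W\times\PP_n\to\cL_K,\qquad (w,b)\mapsto[w,b].
\]
Call $w\in W$ \emph{diagonal} if $w=(+,\diag(t,1))$ for some
$t\in(\A^\fl)^\times$.

\begin{lemma}\label{lem:criterion}
Let $c\in H^i(Y_K)$ and $b\in\Z_\ell$. Suppose that for each diagonal $w$, for
all sufficiently large $n$, and for all $b'\in\Z/\ell^n$ with
$b'\equiv b\pmod{\ell^{n-1}}$, the classes $c_{[w,b]}$ and $c_{[w,b']}$ have the
same restriction to some congruence subgroup. Then $R_\fl c$ has image zero in
$\cH^i$.
\end{lemma}

\begin{proof}
Let $K'\subset K$ consist of the elements congruent to $1$ modulo $\fl$. For
$r=0,1$, put $\alpha_r=\mat\ell r01\in\GL_2(\Q_\ell)$. Then
$\alpha_rc\in H^i(Y_{K'})$ is the pullback of $c$ by
$\omega\mapsto\omega\alpha_r$.

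By strong approximation, the determinant identifies $G\backslash\cL_{K'}$ with
the finite group $F^\times\backslash(\Sigma\times\A^\times)/\det K'$. Each of
its elements has a representative $(+,t,u)$ with $t\in(\A^\fl)^\times$ and
$u\in\Z_\ell^\times$. By finiteness, it is also represented by
$(+,t,\ell^{n-1}u)$ for arbitrarily large $n$. For these $n$, the corresponding
orbit contains the point $\omega$ with components $w=(+,\diag(t,1))$ and
$\mat{\ell^{n-1}u}b01$. We have
\[
 \omega\alpha_r=[w,\,b+r\ell^{n-1}u].
\]
Taking $n$ large, we see that $(\alpha_0c-\alpha_1c)_\omega$ vanishes on a
congruence subgroup.

There are finitely many orbits. So for a small enough normal level
$K''\subset K'$, the pullback of $\alpha_0c-\alpha_1c$ vanishes on one component
of $Y_{K''}$ above each component of $Y_{K'}$. Being $K'$-invariant, it vanishes
everywhere.

The image of $c$ in $\cH^i$ is thus fixed by
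$\alpha_0^{-1}\alpha_1=\mat1{1/\ell}01$ and by $\GL_2(\Z_\ell)$. These generate
the group of all matrices in $\GL_2(\Q_\ell)$ with unit determinant, which is
normal with quotient generated by $\alpha_0$. In $\cH^i$ we therefore have
$T_\fl^2c=(1+\ell)^2\alpha_0^2c=(1+\ell)^2S_\fl c$.
\end{proof}

\section{A reciprocity law for the defect}\label{sec:reciprocity}

We keep the notation of Section~\ref{sec:aux}. Fix a totally positive unit
$\eta$ of infinite order with $\eta\equiv1\pmod\fl$, and put $j=v_\fl(\eta-1)$.
Since $\ell$ is odd, for every $e\geq1$,
\begin{equation}\label{eq:generates}
 \eta^e\ \text{ topologically generates }\ 1+\ell^{\,j+v_\ell(e)}\Z_\ell .
\end{equation}

\subsection{Canonical lifts}

For $n\ge2$, call a vector of $k[W\times\PP_n]$ \emph{primitive} if its image in
$k[W\times\PP_{n-1}]$ is zero. Let $z,z'$ be cusps which are distinct modulo
$\fl$, and let $w\in W$. We denote by $U_n(z,z',w)$ the space of primitive
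vectors supported on the points $(w,b)$ with $b\not\equiv z,z'\pmod\ell$.

Let $d_{z,z'}\in G_\fl$ be the matrix with eigenvalue $\eta$ on the line $z$ and
eigenvalue $1$ on the line $z'$. Since $\eta$ is a unit, some positive power of
$d_{z,z'}$ fixes $w$. Let $e_0$ be the least such exponent, and put
\[
 \tau(z,z',w):=d_{z,z'}^{\,e_0},\qquad n(z,z',w):=j+v_\ell(e_0).
\]
The integer $n(z,z',w)$ depends only on the $G_\fl$-orbit of $(z,z',w)$.

\begin{lemma}\label{lem:invertible}
If $n>n(z,z',w)$, then $\tau(z,z',w)-1$ is invertible on $U_n(z,z',w)$.
\end{lemma}

\begin{proof}
Translating by $G_\fl$, we may assume that $(z,z')=(\infty,0)$. Then
$\tau(z,z',w)$ acts on $(\Z/\ell^n)^\times$ as multiplication by $\eta^{e_0}$.
By \eqref{eq:generates}, a fixed vector is constant on the fibres of reduction
modulo $\ell^{n-1}$. These fibres have $\ell$ elements and $\ell\ne p$, so a
primitive fixed vector is zero.
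\end{proof}

For the rest of this section, let $c\in H^2_c(Y_K)$ be the class of an extension
\eqref{eq:E} with $R=k$. For $v\in k[W\times\PP_n]$, a lift of
$\{z,z'\}\otimes v$ means a lift to $E$ of its image in $\St\otimes V$. Suppose
that $n>n(z,z',w)$ and $v\in U_n(z,z',w)$. With $\tau=\tau(z,z',w)$, define
\[
 \lambda_{z,z'}(v):=(\tau-1)L,\qquad
 \text{where $L$ is any lift of }\{z,z'\}\otimes(\tau-1)^{-1}v .
\]
This does not depend on $L$, because $G$ acts trivially on $k\subset E$. It is a
lift of $\{z,z'\}\otimes v$, linear in $v$, and we extend it linearly to vectors
involving several $w$. Since no choice was made,
\begin{equation}\label{eq:equivariance}
 g\,\lambda_{z,z'}(v)=\lambda_{gz,gz'}(gv)\qquad(g\in G_\fl).
\end{equation}
Whenever its three terms are defined, the \emph{defect} is
\[
 h_{z,z'}(v):=\lambda_{\infty,z}(v)+\lambda_{z,z'}(v)-\lambda_{\infty,z'}(v).
\]
It maps to zero in $\St\otimes V$, so it lies in $k$. We write $h=h_{0,1}$.

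\subsection{The reciprocity law}\label{sec:law}

Fix $w\in W$. Choose a non-zero ideal $\fb$ prime to $\fl$ such that $w$ is
fixed by every matrix in $\GL_2(O)$ which is congruent to $1$ modulo $\fb$ and
has totally positive determinant. These matrices form a normal subgroup, so they
fix every point of the orbit $\GL_2(O)w$. Choose a positive multiple $e$ of
$\ell$ with $\eta^e\equiv1\pmod\fb$. Write $e=\ell^ae'$ with $\ell\nmid e'$, and
put
\[
 m:=j+a,\qquad N:=2\ell^a,\qquad
 \cE:=\{-\eta^\kappa:\ \kappa>0,\ e'\mid\kappa,\ \kappa\equiv1\!\!\pmod\ell\}.
\]
The set $\cE$ is stable under multiplication by $\eta^e$. For $\eps\in\cE$ let
\[
 \gamma_\eps:=\begin{pmatrix}\eps&1\\0&1\end{pmatrix},\qquad
 y_\eps:=\frac1{1-\eps}.
\]
The matrix $\gamma_\eps$ fixes $\infty$ and $y_\eps$, and sends $0$ to $1$. Note
that $y_\eps\equiv\frac12\not\equiv\infty,0,1\pmod\fl$.

\begin{lemma}\label{lem:order}
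Each $\eps\in\cE$ has order exactly $N$ modulo $\fl^m$, and $\gamma_\eps^Nw=w$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:generates}. Write $\eps=-u$, so that
$u^{\ell^a}\equiv1\pmod\fb$. The entries of the first row of $\gamma_\eps^N$ are
$u^{2\ell^a}$ and
\[
 \frac{\eps^N-1}{\eps-1}=-(u^{\ell^a}-1)\,\frac{u^{\ell^a}+1}{u+1}.
\]
The last fraction is integral because $\ell$ is odd. Hence $\gamma_\eps^N$ is
congruent to $1$ modulo $\fb$, and its determinant is totally positive.
\end{proof}

Let $n\geq2m$. Let $B=\ell^{n-m}\Z/\ell^n\Z$, a cyclic group of order $\ell^m$,
and let $\psi:B\to k^\times$ be a faithful character. For $\eps\in\cE$, define
\begin{align*}
 v_\eps&:=\sum_{i=0}^{N-1}\sum_{x\in B}\psi(x)\,(\gamma_\eps^iw,\ y_\eps+\eps^ix)
 \ \in k[W\times\PP_n],\\
 \Pi_\eps&:=\sum_{x\in B}\psi(x)\,
 \bigl\langle c,\,Z(\infty,y_\eps,\gamma_\eps^N,[w,y_\eps+x])\bigr\rangle .
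\end{align*}
We have $\gamma_\eps(y_\eps+x)=y_\eps+\eps x$. So Lemma~\ref{lem:order} shows
that these cylinders are defined and that $\gamma_\eps v_\eps=v_\eps$. The
vector $v_\eps$ is primitive because $\psi$ is faithful. For distinct
$z,z'\in\{\infty,0,1\}$, the matrix $d_{z,z'}^{\,e}$ is conjugate in $\GL_2(O)$
to $\diag(\eta^e,1)$. Hence $n(z,z',w')\le m<n$ for all $w'\in\GL_2(O)w$, and
$h(v_\eps)$ is defined.

\begin{prop}[Reciprocity]\label{prop:reciprocity}
The quantity $h(v_\eps)+\Pi_\eps$ is unchanged when $\eps\in\cE$ is replaced by
$\eps\eta^{pe}$.
\end{prop}

\begin{proof}
Write $\gamma,y,v$ for $\gamma_\eps,y_\eps,v_\eps$. For $x\in B$, choose a lift
$L_x$ of $\{\infty,y\}\otimes(w,y+x)$. Then
$L=\sum_{i=0}^{N-1}\sum_{x}\psi(x)\gamma^iL_x$ is a lift of
$\{\infty,y\}\otimes v$, and $(\gamma-1)L=\Pi_\eps$ by \eqref{eq:period}. Put
$M=\lambda_{\infty,0}(v)-L$, which is a lift of $\{y,0\}\otimes v$. By
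\eqref{eq:equivariance} we have
$\gamma\lambda_{\infty,0}(v)=\lambda_{\infty,1}(v)$, and therefore
\begin{equation}\label{eq:rec1}
 h(v)+\Pi_\eps=(1-\gamma)M+\lambda_{0,1}(v).
\end{equation}

The matrix $s=\mat10{1-\eps}\eps\in\GL_2(O)$ fixes $0$ and $1$, sends $\infty$
to $y$, and satisfies $s^{-1}\gamma s=\mat1\eps0\eps$. We apply $s^{-1}$ to
\eqref{eq:rec1}, whose left-hand side lies in $k$. With $v'=s^{-1}v$, we get
\begin{equation}\label{eq:rec2}
 h(v)+\Pi_\eps=\bigl(1-\mat1\eps0\eps\bigr)M'+\lambda_{0,1}(v'),
\end{equation}
where $M'$ is a lift of $\{\infty,0\}\otimes v'$. The right-hand side is the
same for every such lift.

We claim that $v'$ does not change when $\eps$ is multiplied by $\eta^e$. The
points $s^{-1}\gamma^iw$ do not change, since the matrices
$s^{-1}\gamma^i\in\GL_2(O)$ keep their class modulo $\fb$ and the signs of their
determinants. For $x\in B$ we have $x^2=0$ in $\Z/\ell^n$, since $n\ge 2m$.
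Hence, in $\PP_n$,
\[
 s^{-1}(y+x)=\bigl(y+x:-(1-\eps)\eps^{-1}x\bigr)
 =\bigl(1:-(1-\eps)^2\eps^{-1}x\bigr).
\]
This point, like $\eps^ix$, depends only on $\eps$ modulo $\fl^m$. The claim
follows because $\eta^e\equiv1\pmod{\fl^m}$.

The same computation shows that $v'$ is supported on
$\GL_2(O)w\times\{(1:x):x\in B\}$. The matrix $D=\diag(1,\eta^e)$ fixes each of
these points, as well as the cusps $\infty$ and $0$. So $DM'-M'\in k$, and
$D^pM'=M'$. Replacing $\eps$ by $\eps\eta^{pe}$ multiplies $\mat1\eps0\eps$ on
the right by $D^p$, and thus leaves the right-hand side of \eqref{eq:rec2}
unchanged.
\end{proof}

\subsection{Vanishing of the defect}

For $n\geq j+2$, consider the disc
\[
 D_n:=\bigl\{b\in\Z/\ell^n:\ b\equiv(1+\eta)^{-1}\!\!\pmod{\ell^{j+1}}\bigr\}.
\]
It will be essential that its radius does not depend on $w$.

\begin{prop}\label{prop:defect}
Let $w$, $\cE$, $m$, $N$ be as in Section~\ref{sec:law}, and let $n\geq2m$.
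Suppose that $c$ vanishes on the cylinders
$Z(\infty,y_\eps,\gamma_\eps^N,[w,y_\eps+x])$ for all $\eps\in\cE$ and $x\in B$.
Then $h(v)=0$ for every primitive $v$ supported on $\{w\}\times D_n$.
\end{prop}

\begin{proof}
The map $\eps\mapsto y_\eps$ is an $\ell$-adic isometry on $-1+\ell\Z_\ell$. By
\eqref{eq:generates}, the points $y_\eps$ with $\eps\in\cE$ cover $D_n$, and
$D_n$ is a union of cosets of $B$. The primitive vectors on such a coset are
spanned by the faithful characters of $B$. So we fix $\eps$ and $\psi$, put
\[
 u_i:=\sum_{x\in B}\psi(\eps^{-i}x)\,(\gamma_\eps^iw,\ y_\eps+x)
 \qquad(0\le i<N),
\]
and must show that $h(u_0)=0$.

Let $x_0\in B$. Since $p\neq\ell$, the unit $\eta^{pe}$ topologically generates
$1+\ell^m\Z_\ell$, and $B\subset\ell^m\Z/\ell^n\Z$. We can therefore find
$\eps'=\eps\eta^{per}$, $r\geq0$, with $y_{\eps'}=y_\eps+x_0$ in $\Z/\ell^n$. We
have $\gamma_{\eps'}^iw=\gamma_\eps^iw$ and $\eps'\equiv\eps\pmod{\fl^m}$, so
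that $v_{\eps'}=\sum_i\psi(-\eps^{-i}x_0)u_i$. By hypothesis
$\Pi_\eps=\Pi_{\eps'}=0$, and Proposition~\ref{prop:reciprocity} gives
\[
 \sum_{i=0}^{N-1}h(u_i)\,\psi(-\eps^{-i}x_0)=h(v_\eps)\qquad(x_0\in B).
\]
The right-hand side is independent of $x_0$. The characters
$x_0\mapsto\psi(-\eps^{-i}x_0)$ are non-trivial, and they are pairwise distinct
by Lemma~\ref{lem:order}. Linear independence of characters gives $h(u_i)=0$ for
all $i$.
\end{proof}

\section{Generation of homology}\label{sec:generation}

Let $\theta$ be non-Eisenstein, and fix $K$ and $\fa$. By $(N_2)$ we may choose
$\fl\nmid\fa$ as in Section~\ref{sec:aux}, outside the finite set of omitted
primes, with $\theta(R_\fl)\neq0$. Then $R_\fl$ is invertible on
$H^*(Y_K)_\theta$.

Let $w=(+,\diag(t,1))$ be diagonal. For $r\in\{0,1\}$, put
\[
 X_r:=\bigl\{z\in F:\ z\equiv r\!\!\pmod{\fl^{j+1}},\quad
 z\in2t_\fq O_\fq\ \text{ for all }\fq\mid\fa\bigr\}.
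\]
These sets are non-empty, and they are cut out by compact open subsets of
finitely many $\PP^1(F_\fq)$. Choose a congruence subgroup of $\GL_2(F)$ which
fixes $w$, preserves $X_0$ and $X_1$, and is congruent to $1$ modulo
$\fl^{j+1}$. Let $\Gamma$ be its image in $G$. It is an arithmetic group, hence
finitely presented \cite{BorelSerre}.

Let $U_n$ be the space of primitive vectors supported on $\{w\}\times D_n$. It
is a $\Gamma$-module with an equivariant map $U_n\to V$. For a class
$\bar c\in H^i(Y_K)$, consider the following property.
\begin{itemize}
\item[$(*)$] For each diagonal $w$, the image of $\bar c$ in
$\Ext^i_{k[\Gamma]}(U_n,k)=H^i(\Gamma,\Hom(U_n,k))$ is zero for all large $n$.
\end{itemize}
If $(*)$ holds, we may restrict to a congruence subgroup acting trivially on
$\PP_n$ and evaluate at $(w,b)-(w,b')$. This gives the hypothesis of
Lemma~\ref{lem:criterion} with $b=(1+\eta)^{-1}$. If moreover the hypothesis of
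Lemma~\ref{lem:injective} holds in degrees below $i$, we obtain
$R_\fl\bar c_\theta=0$, and so $\bar c_\theta=0$.

\subsection{Degree one}

The next statement is a form of Serre's congruence subgroup theorem
\cite{Serre}. We include the short proof.

\begin{prop}\label{prop:H1}
We have $H^1(Y_K)_\theta=0$ for every level $K$ and every choice of the finite
set.
\end{prop}

\begin{proof}
By $(N_1)$, each class in $H^1(Y_K)_\theta$ has the form $\bar c$ with
$c\in\Hom_G(\St\otimes V,k)$. The $\theta$-part of $H^0$ vanishes at all levels,
so it suffices to prove $(*)$. Up to sign, the image of $\bar c$ is represented
by the cocycle $\gamma\mapsto\bigl(v\mapsto c(\{0,\gamma0\}\otimes v)\bigr)$,
and $\{0,\gamma0\}=\{\infty,\gamma0\}-\{\infty,0\}$. For $z\in X_0$ and
$n>n(\infty,z,w)$, Lemma~\ref{lem:invertible} and the invariance of $c$ give
$c(\{\infty,z\}\otimes v)=0$ for all $v\in U_n$. For large $n$ the cocycle thus
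vanishes on a finite set of generators of $\Gamma$, hence identically.
\end{proof}

\subsection{Degree two}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c\in H^2_c(Y_K)$ vanish on all cylinders prime to $\fa$. By duality we must
show that $c_\theta=0$. By $(N_1)$ and Proposition~\ref{prop:H1}, it suffices to
prove $(*)$ for $\bar c$. Fix a diagonal $w=(+,\diag(t,1))$.

We first show that for each $(z,z')\in X_0\times X_1$,
\begin{equation}\label{eq:triangle}
 h_{z,z'}(v)=0\qquad\text{for all large $n$ and all }v\in U_n .
\end{equation}
The matrix $g=\mat{z'-z}z01$ sends $(\infty,0,1)$ to $(\infty,z,z')$. It lies in
$G_\fl$ and is congruent to $1$ modulo $\fl^{j+1}$, so it preserves $D_n$. By
\eqref{eq:equivariance} we have $h_{z,z'}(v)=h(g^{-1}v)$, and $g^{-1}v$ is
primitive and supported on $\{g^{-1}w\}\times D_n$. We apply
Proposition~\ref{prop:defect} to the point $g^{-1}w$, choosing $\fb$ divisible
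by $2\fa$. After translation by $g$, the cylinders in its hypothesis become
\[
 Z\bigl(\infty,\ gy_\eps,\ g\gamma_\eps^Ng^{-1},\ [w,g(y_\eps+x)]\bigr),
 \qquad gy_\eps=z+\frac{z'-z}{1+u},
\]
where $\eps=-u$. The point $[w,g(y_\eps+x)]$ has an upper triangular
representative equal to $\diag(t,1)$ away from $\fl$. Moreover $1+u$ divides
$1+u^{\ell^a}$, which is congruent to $2$ modulo $2\fa$. For $\fq\mid\fa$ we
deduce that $v_\fq(1+u)\le v_\fq(2)$, and so $gy_\eps\in t_\fq O_\fq$. These
cylinders are therefore prime to $\fa$, which proves \eqref{eq:triangle}.

Next, choose a free resolution $Q_\bullet\to k$ over $k[\Gamma]$ with
$Q_0,Q_1,Q_2$ finitely generated. The complete bipartite graph on $X_0$ and
$X_1$ is connected, so the sequence of $\Gamma$-modules
\[
 k[X_0\times X_1]\xrightarrow{\ (z,z')\mapsto(z')-(z)\ }k[X_0\sqcup X_1]
 \longrightarrow k\longrightarrow0
\]
is exact. Lift the identity of $k$ to compatible $\Gamma$-maps
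$\phi_0:Q_0\to k[X_0\sqcup X_1]$ and $\phi_1:Q_1\to k[X_0\times X_1]$. Only
finitely many $\Gamma$-orbits of pairs $(z,z')$ occur in the image of $\phi_1$.
For large $n$ we can therefore define $\Lambda:Q_1\otimes U_n\to E$ by
\[
 \Lambda(q\otimes v):=\sum\mu_{z,z'}\lambda_{z,z'}(v)
 \qquad\text{when}\quad\phi_1(q)=\sum\mu_{z,z'}\,(z,z').
\]
By \eqref{eq:equivariance}, $\Lambda$ is a $\Gamma$-equivariant lift of the map
$q\otimes v\mapsto\phi_0(\partial q)\otimes v$ to $\St\otimes V$. Up to sign,
the image of $\bar c$ in $H^2(\Gamma,\Hom(U_n,k))$ is thus represented by the
cocycle
\[
 Q_2\ni q\longmapsto\bigl(v\mapsto\Lambda(\partial q\otimes v)\bigr).
\]

Let $q$ belong to a finite basis of $Q_2$, and write
$\phi_1(\partial q)=\sum\mu_{z,z'}(z,z')$. This is a cycle in the graph, so
$\sum_{z'}\mu_{z,z'}=0$ for each $z$ and $\sum_z\mu_{z,z'}=0$ for each $z'$. The
terms $\lambda_{\infty,z}(v)$ and $\lambda_{\infty,z'}(v)$ may therefore be
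inserted without changing the sum:
\[
 \Lambda(\partial q\otimes v)=\sum\mu_{z,z'}\,h_{z,z'}(v).
\]
By \eqref{eq:triangle} this vanishes for all $v\in U_n$ once $n$ is large. The
cocycle is then zero, which proves $(*)$.
\end{proof}

\section{Arithmetic applications}\label{sec:applications}

In this section $F$ is real quadratic, and $K=K_1(\fn)$ is the group of matrices
in $\GL_2(\widehat O)$ with bottom row congruent to $(0,1)$ modulo $\fn$.

\subsection{Additive twists as periods}

For a fractional ideal $\ft$ generated by $t\in\A^\times$, let
$\omega_\ft\in\cL_K$ be the class of $(+,\diag(t,1))$. The stabilizer of
$(\infty,y,\omega_\ft)$ in $G$ consists of the matrices
$\tau_u=\mat u{(1-u)y}01$ with $u\in\cU(\ft,y)$, and it is infinite cyclic. Put
$Z(\ft,y)=Z(\infty,y,\tau_u,\omega_\ft)$ for a generator $u$.

Any point of $\cL_K$ with an upper triangular representative can be moved to
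some $\omega_\ft$ by an upper triangular element of $\GL_2(F)$, since
$\A=F+t\widehat O$. It follows that every cylinder prime to $\fa$ is an integer
multiple of some $Z(\ft,y)$ with denominator prime to $\fa$.

The Eichler--Shimura--Harder map \cite{Harder,Hida} attaches to $(f,\nu)$ a
closed, rapidly decreasing $2$-form $\delta_f^\nu$ on $Y_K$. Its class in
$H^2_c(Y_K,\CC)$ is non-zero and has the Hecke eigenvalues of $f$. On
$\XX\times\{\omega_\ft\}$, with coordinates $x_r+iy_r$ for $r=1,2$, it is given
by
\[
 \delta_f^\nu=\sum_{0\ne\xi\in(\ft\fd)^{-1}}\nu(\xi)\,
 \frac{a(\xi\ft\fd)}{\Nm(\xi\ft\fd)}\;
 d\bigl(e^{2\pi i\xi_1x_1-2\pi|\xi_1|y_1}\bigr)\wedge
 d\bigl(e^{2\pi i\xi_2x_2-2\pi|\xi_2|y_2}\bigr),
\]
where $\xi_1,\xi_2$ are the real embeddings of $\xi$. On the cylinder
$Z(\ft,y)$, the point $(x_1,x_2)$ is constant and equal to the image of the cusp
$y$. Unfolding gives, for $\operatorname{Re}s$ large,
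\[
 \int_{Z(\ft,y)}(y_1y_2)^{s-1}\delta_f^\nu
 =\pm\,\Gamma(s)^2\Bigl(\frac{\Nm(\ft\fd)}{4\pi^2}\Bigr)^{s-1}L^\nu(f,\ft,y,s),
\]
where the sign depends only on the orientation. The left-hand side is entire by
rapid decay. At $s=1$ we get
\begin{equation}\label{eq:birch}
 \langle\delta_f^\nu,Z(\ft,y)\rangle=\pm L^\nu(f,\ft,y,1).
\end{equation}

The canonical period $\Omega_f^\nu$ is defined by requiring that
$\delta_f^\nu/\Omega_f^\nu$ generate the intersection of the line
$\CC\delta_f^\nu$ with the image of $H^2_c(Y_K,\cO)$. Let $\theta_f$ be the
system of eigenvalues of $f$ modulo $\fp$. Choose a preimage $c_f$ of
$\delta_f^\nu/\Omega_f^\nu$ in the direct summand of $H^2_c(Y_K,\cO)$ belonging
to $\theta_f$. By \eqref{eq:birch},
\begin{equation}\label{eq:integral}
 [\ft,y]_f^\nu=\pm\langle c_f,Z(\ft,y)\rangle\in\cO .
\end{equation}

\subsection{Proofs of the applications}

\begin{proof}[Proof of Theorem~\ref{thm:twists}]
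By construction $c_f\notin\fp H^2_c(Y_K,\cO)$, so its reduction is a non-zero
element of $H^2_c(Y_K)_{\theta_f}$. The system $\theta_f$ is non-Eisenstein by
Lemma~\ref{lem:galois}. By Theorem~\ref{thm:main}, the reduction of $c_f$ is
non-zero on some cylinder prime to $\fa$, and hence on some $Z(\ft,y)$ with
denominator prime to $\fa$. We conclude by \eqref{eq:integral}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MT}]
We first check that the denominator in Theorem~\ref{thm:twists} can be taken
different from $O$. In the proof of \eqref{eq:triangle}, only the hypothesis of
Proposition~\ref{prop:defect} was used. In the proof of that proposition we may
multiply $\eps$ and $\eps'$ by arbitrarily high powers of $\eta^{pe\ell^n}$, so
the hypothesis is needed only for $\eps=-\eta^\kappa$ with $\kappa$ as large as
we please. For fixed $w,z,z',n$, the denominators of the corresponding cylinders
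are divisible by $1+\eta^\kappa$ up to an ideal of bounded norm, and
$|\Nm(1+\eta^\kappa)|\to\infty$. Thus Theorem~\ref{thm:main}, and with it
Theorem~\ref{thm:twists}, remains true when the cylinders of denominator $O$ are
omitted.

Now take $(\ft,y)$ with $[\ft,y]_f^\nu\in\cO^\times$ and with denominator
$\fc\ne O$ prime to $\fa$. By \eqref{eq:twist}, this value is unchanged when $y$
is translated by $\ft$, and when $\ft$ and $y$ are multiplied by the same
totally positive number. We may therefore assume first that $y$ is totally
positive, and then that $y=1$. Then $\ft=\fc\fb^{-1}$ with $\fb$ integral and
prime to $\fc$, so a coefficient of $\Theta_\fc^\nu(f)$ is a unit. The last
assertion follows on replacing $\fa$ by $\fa\fc$ repeatedly.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:determination}]
Let $c_1,c_2$ be the reductions of $c_f,c_g$, pulled back to a common level
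$K_1(\fn')$. The cylinders $Z(\ft,y)$ are compatible with this change of level.
By \eqref{eq:integral}, the class $c_1-\alpha c_2$ vanishes on all cylinders
prime to $\fa$, so its $\theta_f$-component is zero by Theorem~\ref{thm:main}.
If $\theta_g$ and $\theta_f$ differed at a prime not dividing $\fn'$, this
component would be $c_1$. But $c_1$ has a non-zero period by
Theorem~\ref{thm:twists}. Hence the two systems agree away from $\fn'$, and
$\bar\rho_f\simeq\bar\rho_g$ by the theorems of Chebotarev and Brauer--Nesbitt.
\end{proof}

\end{document}
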